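\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\title{SECOND COHOMOLOGY OF K\"AHLER GROUPS\\ VIA A SPECTRAL GAP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Carlson and Toledo conjectured that an infinite K\"ahler group has, at least virtually, nonzero second real cohomology (see \cite{Ko}, \cite{KKM}). Reznikov \cite{Re} proved this for groups without property $T$. His proof rests on the existence of a nonconstant equivariant harmonic map to a Hilbert space, obtained from a limit of rescaled actions (\cite{KS}; see also \cite{Mo}, \cite{Sh}).

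This paper replaces that existence theorem by one integration by parts. It also corrects the assertion of \cite{Re} about central extensions, which has counterexamples with first Betti number one.

\begin{main}
Let $\Gamma$ be the fundamental group of a compact K\"ahler manifold.

{\rm (i)} If $\Gamma$ is not Kazhdan, then $H^2(\Gamma,\R)\neq0$.

{\rm (ii)} Let $q:\Gamma\to\Delta$ be a surjection with central kernel, where $\Delta$ is not Kazhdan and $b_1(\Delta)\ne1$. Then $q^*:H^2(\Delta,\R)\to H^2(\Gamma,\R)$ is nonzero.

{\rm (iii)} The conclusion of {\rm (ii)} also holds for $b_1(\Delta)=1$, provided $\Delta$ has an affine isometric action on a Hilbert space which has no almost fixed points and whose linear part has no nonzero invariant vector.
\end{main}

\begin{example}
In \cite{Re}, (ii) is stated with no condition on $b_1(\Delta)$. \emph{In that form it is false.} The group $\Z^2$ is K\"ahler and is a central extension of $\Z$. The group $\Z$ is finitely presented and not Kazhdan, but $H^2(\Z,\R)=0$. The argument in \cite[\S7]{Re} takes the linear part of an action without almost fixed points to have no invariant vectors, and this fails for $\Z$ acting on $\R$ by translations. The proviso in (iii) is exactly the property used there, so the Main Theorem contains every case to which that argument applies.
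\end{example}

The corollary drawn in \cite{Re} needs no correction.

\begin{cor}
If $\Delta$ is finitely presented and not Kazhdan, then a universal central extension $0\to H_2(\Delta,\Z)\to\widetilde\Delta\to\Delta\to1$ is not a K\"ahler group.
\end{cor}

The main step is a statement about arbitrary Galois coverings.

\begin{theorem}\label{cover}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge1$, and let $p:Y\to X$ be a connected Galois covering with group $\Delta$. Suppose that $\int_Xc\wedge\omega^{n-1}=0$ for every $c\in H^2(X,\R)$ with $p^*c=0$. Then $\Delta$ is Kazhdan.
\end{theorem}

For the universal covering, $\ker p^*=H^2(\Gamma,\R)$ by Hopf's theorem, so (i) follows at once. Theorem \ref{cover} is proved in Sections 1--3 from the definition of property $T$, and the proof produces a Kazhdan pair. Besides Stokes' formula, it uses only Poincar\'e duality, the Poincar\'e inequality and Weyl's lemma, all with scalar coefficients. Section 4 deduces (i), (ii) and the Corollary. Section 5 treats (iii), and nothing else depends on it.

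\section{Lifting the K\"ahler class to a covering}

We keep the notation and the hypothesis of Theorem \ref{cover}, give $Y$ the lifted metric, and put $\Omega=\omega^{n-1}/(n-1)!$. Fix $\chi\in C_c^\infty(Y)$ with $\chi\geq0$ and $\sum_{g\in\Delta}\chi(g^{-1}y)=1$.

For a compactly supported form $\eta$ on $Y$, let $p_*\eta$ be the form on $X$ obtained by summing over the sheets. The map $p_*$ commutes with $d$, and for forms $\tau,\beta$ on $X$,
$$p_*(\chi\,p^*\tau)=\tau,\qquad \int_Yp^*\beta\wedge\eta=\int_X\beta\wedge p_*\eta .$$
We use Poincar\'e duality in the following form \cite[\S5]{BT}: a closed form on an oriented manifold is exact if its integral against every closed compactly supported form of complementary degree is zero.

\begin{lemma}\label{lift}
There is a closed compactly supported form $\eta$ on $Y$ with $p_*\eta=\Omega$.
\end{lemma}

\begin{proof}
Let $V$ be the image of $p_*:H_c^{2n-2}(Y,\R)\to H^{2n-2}(X,\R)$. If $c\in H^2(X,\R)$ annihilates $V$, then $p^*c=0$ by duality on $Y$, so $c$ annihilates $[\Omega]$ by hypothesis. Duality on the compact manifold $X$ now gives $[\Omega]\in V$. Thus $\Omega=p_*\eta_0+d\tau$ with $\eta_0$ closed and compactly supported. Take $\eta=\eta_0+d(\chi\,p^*\tau)$.
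\end{proof}

\section{An inequality for equivariant maps}

Let $\pi$ be an orthogonal representation of $\Delta$ on a separable real Hilbert space $\HH$ with orthonormal basis $(e_j)$. A \emph{section} is a smooth map $f:Y\to\HH$ with $f(gy)=\pi(g)f(y)$. Its coordinates are $f_j=\langle f,e_j\rangle$. Let $L=d^*d$ be the Laplacian and put $d^cf=-df\circ J$, so that $d^cx=dy$ on $\mathbb C$.

Scalar expressions such as $|df|^2$ and $\langle df\wedge d^cf\rangle=\sum_jdf_j\wedge d^cf_j$ are $\Delta$-invariant, and we regard them as defined on $X$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the $L^2$ norm and inner product over $X$. Pointwise,
\begin{equation}\label{energy}
\langle df\wedge d^cf\rangle\wedge\Omega=|df|^2\,\vol .
\end{equation}

\begin{lemma}[Bochner formula]\label{bochner}
If $f:Y\to\HH$ is smooth and $df$ is $\pi$-equivariant, then $\|dd^cf\|=\|Lf\|$.
\end{lemma}

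\begin{proof}
At a given point, write the real $(1,1)$-form $dd^cf_j$ as $\sum_k\lambda_k\,dx_k\wedge dy_k$ in a unitary frame. Then $|dd^cf_j|^2=\sum\lambda_k^2$ and, the metric being K\"ahler, $Lf_j=-\sum\lambda_k$. This settles the case $n=1$. For $n\geq2$, sum the identity $2\sum_{k<l}\lambda_k\lambda_l=(\sum\lambda_k)^2-\sum\lambda_k^2$ over $j$ to get
$$\langle dd^cf\wedge dd^cf\rangle\wedge\frac{\omega^{n-2}}{(n-2)!}=\bigl(|Lf|^2-|dd^cf|^2\bigr)\vol .$$
The left side is exact on $X$, because $\langle d^cf\wedge dd^cf\rangle$ is defined on $X$. Integrate.
\end{proof}

If $U\subset Y$ is a connected relatively compact open set with smooth boundary, the Poincar\'e inequality says that
\begin{equation}\label{poincare}
\|f-m\|_{L^2(U)}\le P_U\|df\|_{L^2(U)},\qquad m=\text{the mean of $f$ over $U$}.
\end{equation}
Applied to each coordinate, it holds for $\HH$-valued maps with the same constant.

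\begin{lemma}[Main estimate]\label{estimate}
There is a constant $C$, independent of $\pi$, such that $\|df\|\le C\|Lf\|$ for every section $f$.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma \ref{lift}, and choose $U$ as above containing its support. Let $N$ bound the number of points of $U$ in a fibre of $p$. By (\ref{energy}) and Stokes' formula on $Y$,
$$\|df\|^2=\int_X\langle df\wedge d^cf\rangle\wedge\Omega
=\int_Y\langle df\wedge d^cf\rangle\wedge\eta
=-\int_Y\langle f-m,\,dd^cf\rangle\wedge\eta .$$
By Cauchy--Schwarz and (\ref{poincare}), the last integral has absolute value at most
$$\sup|\eta|\;P_U\,\|df\|_{L^2(U)}\|dd^cf\|_{L^2(U)}\le NP_U\sup|\eta|\;\|df\|\,\|dd^cf\| .$$
Lemma \ref{bochner} gives the claim with $C=NP_U\sup|\eta|$.
\end{proof}

\begin{remark}
The same integration by parts on $X$ gives only $\|df\|^2=(f,Lf)$. On $Y$ we are free to subtract the constant vector $m$, which is not a section, and this replaces $\|f\|$ by $\|df\|$.
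\end{remark}

\section{Spectral gap: proof of Theorem \ref{cover}}

We must find a finite set $S\subset\Delta$ and $\varepsilon>0$ such that
$$\max_{g\in S}|\pi(g)\xi-\xi|\ge\varepsilon$$
for every unit vector $\xi$ in every unitary representation $\pi$ without nonzero invariant vectors. Passing to the closed real span of the orbit of $\xi$, we may assume that $\pi$ is as in Section 2.

\begin{lemma}\label{dense}
If $\pi$ has no nonzero invariant vector, then the sections of the form $Lu$, with $u$ a section, are dense among measurable equivariant maps $w:Y\to\HH$ with $\|w\|<\infty$.
\end{lemma}

\begin{proof}
Let $w$ be orthogonal to every $Lu$. For $\varphi\in C_c^\infty(Y)$, the section $u(y)=\sum_g\varphi(g^{-1}y)\pi(g)e_j$ gives $0=(w,Lu)=\int_Yw_jL\varphi$. By Weyl's lemma (a locally integrable weak solution of $Lv=0$ is smooth), each $w_j$ is a smooth harmonic function. Hence $L(w_j^2)=-2|dw_j|^2$, and
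$$2\sum_j\int_Y\chi\,|dw_j|^2=-\int_Y(L\chi)\,|w|^2=-\int_XL(p_*\chi)\,|w|^2=0,$$
since $p_*\chi=1$. The same holds for every translate of $\chi$, so all the $w_j$ are constant. Thus $w$ is an invariant vector, and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
For sections $f$ and $u$, Lemma \ref{estimate} gives
$$|(f,Lu)|=|(df,du)|\le C\,\|df\|\,\|Lu\| .$$
Letting $Lu\to f$, as Lemma \ref{dense} allows, we obtain the spectral gap
\begin{equation}\label{gap}
\|f\|\le C\|df\| .
\end{equation}
Put $W=\{\chi>0\}$ and let $S$ be the finite set $\{g:gW\cap W\ne\emptyset\}$. Given a unit vector $\xi$, put $\delta=\max_{g\in S}|\pi(g)\xi-\xi|$ and consider the section $f(y)=\sum_g\chi(g^{-1}y)\pi(g)\xi$. On the open set $W$,
$$f(y)=\xi+\sum_{g\in S}\chi(g^{-1}y)\bigl(\pi(g)\xi-\xi\bigr).$$
So $|f|\ge1-\delta$ and $|df|\le B\delta$ on $W$, where $B=|S|\sup|d\chi|$. As $p(W)=X$, these bounds hold everywhere. Now (\ref{gap}) gives $1-\delta\le BC\delta$, and we may take $\varepsilon=1/(1+BC)$.
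\end{proof}

\begin{remark}
Several ingredients are borrowed. Lemma \ref{bochner} is the formula of Siu and Sampson (\cite{Si}, \cite{Sa}) for a flat target. Deriving property $T$ from a Bochner formula with unitary coefficients is the method of \cite{Pa} for symmetric spaces and buildings. Gromov \cite{Gr} obtains a spectral gap on a covering by another integration by parts, using a bounded primitive of $\omega$. The positivity in (\ref{energy}) was used to detect $H^2(\Gamma,\R)$ in \cite{JR} and \cite{Re}, and the reformulation of the problem through Hopf's theorem is in \cite[\S2]{KKM}. The step I have not found in the literature is Lemma \ref{estimate}, with its use of the compactly supported form $\eta$.
\end{remark}

\section{Central extensions, I: proof of (i), (ii) and the Corollary}

Let $\Gamma=\pi_1(X)$, let $q:\Gamma\to\Delta$ be onto with central kernel $A$, and let $p:Y\to X$ be the covering with $\pi_1(Y)=A$. Part (i) is the case $A=1$. The natural map $H^2(\Delta,\R)\to H^2(X,\R)$ factors through $q^*$. So it suffices to find a nonzero class in $H^2(X,\R)$ which comes from $\Delta$.

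\medskip\noindent\emph{Case 1: $A=1$ or $b_1(\Delta)=0$.}
As $\Delta$ is not Kazhdan, Theorem \ref{cover} gives a nonzero class in the kernel of $p^*$ on $H^2(X,\R)$. In the Cartan--Leray spectral sequence
$$E_2^{r,s}=H^r(\Delta,H^s(Y,\R))\Longrightarrow H^{r+s}(X,\R),$$
the quotient of this kernel by the image of $H^2(\Delta,\R)$ is $E_\infty^{1,1}\subset E_2^{1,1}$. Since $A$ is central, $\Delta$ acts trivially on $H^1(Y,\R)=\Hom(A,\R)$. Hence $E_2^{1,1}=\Hom(\Delta,\Hom(A,\R))=0$, and our class comes from $\Delta$.

\medskip\noindent\emph{Case 2: $b_1(\Delta)\ge2$.}
Take linearly independent $a,b\in\Hom(\Delta,\R)$. By the Hodge decomposition, their pull-backs to $X$ are represented by $\operatorname{Re}\alpha$ and $\operatorname{Re}\beta$, where $\alpha,\beta$ are closed holomorphic $1$-forms. Write $\alpha(\gamma),\beta(\gamma)$ for the periods over $\gamma\in\Gamma$.

If $a\cup b$ is nonzero in $H^2(X,\R)$, we are done. Otherwise its $(2,0)$-component $\frac14[\alpha\wedge\beta]$ vanishes. Any $z\in A$ and $\gamma\in\Gamma$ commute, so they define a map from a torus to $X$. Integrating $\alpha\wedge\beta$ over it gives
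$$\alpha(z)\beta(\gamma)=\beta(z)\alpha(\gamma).$$
The numbers $\alpha(z),\beta(z)$ are purely imaginary, because $q(z)=1$. If $\alpha(z)\neq0$ for some $z\in A$, then $t=\beta(z)/\alpha(z)$ is real and $b=ta$, contrary to our choice. So $\alpha$ vanishes on $A$, and the classes of both $\operatorname{Re}\alpha$ and $\operatorname{Im}\alpha$ come from $\Delta$. Their product is nonzero, since
$$\int_X\operatorname{Re}\alpha\wedge\operatorname{Im}\alpha\wedge\Omega=\|\operatorname{Re}\alpha\|^2>0 .$$
This proves (i) and (ii). \qed

\begin{proof}[Proof of the Corollary]
Consider the five-term exact sequence with real coefficients,
$$0\to H^1(\Delta)\to H^1(\widetilde\Delta)\to\Hom(H_2(\Delta,\Z),\R)\to H^2(\Delta)\xrightarrow{q^*}H^2(\widetilde\Delta).$$
For a universal extension the map into $H^2(\Delta)$ is an isomorphism. So $q^*=0$ and $b_1(\Delta)=b_1(\widetilde\Delta)$. If $\widetilde\Delta$ were K\"ahler, this number would be even, contradicting (ii).
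\end{proof}

\begin{remark}
Passing from $a\cup b=0$ to $\alpha\wedge\beta=0$ is the first step in Catanese's isotropic subspace theorem \cite{Ca}. Centrality lets us avoid the rest of that theorem.
\end{remark}

\section{Central extensions, II: proof of (iii)}

Here the affine action is part of the hypothesis, and we follow the idea of \cite[\S7]{Re}. Keep the notation of Section 4. Call the action $\rho$ and its linear part $\pi$. Restricting to the closed real span of the orbit of $0$, we may assume that the Hilbert space $\HH$ is real and separable. Having no almost fixed points means that
$$\inf_{v\in\HH}\max_{g\in T}|\rho(g)v-v|>0$$
for a finite generating set $T$ of $\Delta$.

Smooth $\rho$-equivariant maps $f:Y\to\HH$ exist, for instance $\sum_g\chi(g^{-1}y)\rho(g)0$, and they form an affine space over the sections. Apply (\ref{poincare}) to a set $U$ containing $W=\{\chi>0\}$ and $gW$ for all $g\in T$. Integrating
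$$|\rho(g)m-m|\le|f(y)-m|+|f(gy)-m|$$
over $y\in W$ bounds $\max_{g\in T}|\rho(g)m-m|$ by a constant times $\|df\|$. Hence $\inf_f\|df\|>0$.

Let $\theta\ne0$ be the element of least norm in the $L^2$ closure of the affine space $\{df\}$. It is orthogonal to $du$ for every section $u$. By (\ref{poincare}) on an exhaustion of $Y$, the maps of a minimizing sequence converge in $L^2_{\rm loc}$, after subtraction of constants, to a map $F$ with $dF=\theta$. Testing against the sections used in Lemma \ref{dense} shows that every coordinate $F_j$ is harmonic. The derivatives of a harmonic function on a ball are bounded by a constant times its $L^2$ norm on a larger ball, so $\sum F_je_j$ converges locally with all derivatives. Thus $F$ is smooth and $LF=0$.

By Lemma \ref{bochner}, the $\pi$-equivariant form $d^cF$ is closed. Its period over $z\in A=\pi_1(Y)$ is a $\pi$-invariant vector, because $z$ is central, and so it is zero. Therefore $dF$ and $d^cF$ are both exact on $Y$, which means that their classes in $H^1(X,\pi)$ come from $H^1(\Delta,\pi)$. Taking the cup product by means of the inner product of $\HH$, we see that the class of $\langle dF\wedge d^cF\rangle$ comes from $H^2(\Delta,\R)$. By (\ref{energy}), its integral against $\Omega$ is $\|\theta\|^2>0$. \qed

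\begin{thebibliography}{Ko-Sch}
\small

\bibitem[BT]{BT} R. Bott, L. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem[Ca]{Ca} F. Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, Invent. Math. \textbf{104} (1991), 263--289.

\bibitem[Gr]{Gr} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[JR]{JR} F. E. A. Johnson, E. G. Rees, \emph{On the fundamental group of a complex algebraic manifold}, Bull. London Math. Soc. \textbf{19} (1987), 463--466.

\bibitem[KKM]{KKM} B. Klingler, V. Koziarz, J. Maubon, \emph{On the second cohomology of K\"ahler groups}, arXiv:1004.3130.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton UP, 1995.

\bibitem[Ko-Sch]{KS} N. Korevaar, R. Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. \textbf{5} (1997), 333--387.

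\bibitem[Mo]{Mo} N. Mok, \emph{Harmonic forms with values in locally constant Hilbert bundles}, J. Fourier Anal. Appl., special issue (1995), 433--453.

\bibitem[Pa]{Pa} P. Pansu, \emph{Formules de Matsushima, de Garland et propri\'et\'e (T) pour des groupes agissant sur des espaces sym\'etriques ou des immeubles}, Bull. Soc. Math. France \textbf{126} (1998), 107--139.

\bibitem[Re]{Re} A. Reznikov, \emph{Structure of K\"ahler groups, I: second cohomology}, arXiv:math/9903023. All references are to this version.

\bibitem[Sa]{Sa} J. H. Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. \textbf{49} (1986), 125--134.

\bibitem[Sh]{Sh} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\bibitem[Si]{Si} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. \textbf{112} (1980), 73--111.

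\end{thebibliography}
\end{document}
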